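# Complete population inversion and permanent trapping in a modulated Fermi–Hubbard lattice – An exact description in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi–Hubbard model on the infinite cubic lattice is studied at fixed repulsion $U$, with a uniform, spin-independent modulation of the hopping as the only control. For a half-filled gas with an arbitrarily small density of vacancies in one spin component, a suitable modulation is proved to exchange the populations of the two Hubbard bands, up to an error set by that density. A Mott insulator is thus converted almost entirely into doublons and holes, in a time independent of the system size. For thermal states of a deep lattice the result is optimal. The mechanism is an interaction-induced trapping of one spin species. At strong coupling the inversion survives for all later times. No reservoir, superlattice or dynamical mean-field approximation is used.

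## 1 Introduction

Two atoms in a double well already show why a Mott insulator is hard to invert. If they form a singlet, a resonant modulation of the barrier moves them onto the same site. If they form a triplet, the Pauli principle forbids this. With random spins, three pairs out of four never respond. In a homogeneous lattice the atoms can change partners, but the drive is then expected to heat the gas to infinite temperature. At half filling this gives a double occupancy $d=1/4$. Inversion means $d>1/4$, and complete inversion means $d=1/2$.

Frank [1] reported trapping and a partial inversion in the modulated three-dimensional lattice, using Floquet–Keldysh dynamical mean-field theory (DMFT) with a perturbative impurity solver. Other DMFT simulations found inversion by band flipping [2], by resonant driving [3] and with a cooling bath [4]. An almost complete inversion was simulated by coupling the system to auxiliary full and empty bands [5]. On the rigorous side, global control of finite fermionic lattices is universal when superlattices and spin-dependent gradients are available [6,7]. At strong coupling, doublons are known to live for nearly exponentially long times [8].

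This article treats the exact dynamics of the closed, homogeneous model of [1], with the waveform of the modulation left free. It shows that the Hubbard band populations can be exchanged, and it bounds their later relaxation uniformly in time. To my knowledge, this has not been established before for this model in the thermodynamic limit.

## 2 Model and Theory

With $\hbar=1$, the Hamiltonian on $\mathbb Z^3$ is

$$
H(\tau)=(\epsilon_0+\widetilde E(\tau))N-(t+\widetilde T(\tau))K+UV. \tag{1}
$$

Here $N$ is the particle number, $K=K_\uparrow+K_\downarrow$, and

$$
K_\sigma=\sum_{|x-y|=1}c^\dagger_{x\sigma}c_{y\sigma},\qquad V=\sum_x n_{x\uparrow}n_{x\downarrow}.
$$

The first term of (1) is a gauge transformation and is dropped. Fix $U>0$ and $T>t\ge0$. A *modulation* is a smooth function with $|\widetilde T|\le T$, supported in a finite interval $[0,\tau_f]$. The hopping may therefore change sign. Every amplitude studied in [1] satisfies $T>t$, since $T\ge D/4$ there and the half bandwidth is $D=6t$.

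Write $\alpha_s^X(O)=e^{isX}Oe^{-isX}$. Three standard consequences of Lieb–Robinson bounds [9] are used. Finite-range dynamics exists as a norm limit of finite-volume dynamics, obeys the Trotter formula on each local observable, and depends continuously on the couplings in $L^1(d\tau)$.

A state $\varphi$ is called *homogeneous* if it is ergodic and invariant under translations, the cubic point group, and phase rotations of each spin species. Ergodic means that spatial averages do not fluctuate. Equivalently, the cyclic vector $\Psi$ spans the translation-invariant vectors in the Gelfand–Naimark–Segal (GNS) representation. A collinear antiferromagnet is included through the average of its two translates. The flows of $K_\uparrow$, $K_\downarrow$ and $V$ preserve homogeneity.

For a unit lattice vector $e$, define the real numbers

$$
\rho_\sigma=\varphi(n_{0\sigma}),\qquad C_\sigma=\varphi(c^\dagger_{0\sigma}c_{e\sigma}),\qquad d=\varphi(n_{0\uparrow}n_{0\downarrow}).
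$$

When the hopping is switched off, the spin-up density of states consists of two Hubbard peaks. The Keldysh distribution function on the lower and upper peak is

$$
F_-=\frac{\rho_\uparrow-d}{1-\rho_\downarrow},\qquad F_+=\frac d{\rho_\downarrow}. \tag{2}
$$

At $\rho_\downarrow=1/2$, exchanging these populations means $d\mapsto\rho_\uparrow-d$.

A state is *reachable* from $\varphi$ if its expectations of any finite set of local observables can be reproduced to any accuracy at the end of a modulation. Limits of reachable states are reachable. Reachability is also transitive: choose the second modulation first, and approximate the observables evolved under it by local ones.

**Lemma 1.** *For every real $s$, the states $\varphi\circ\alpha^V_s$ and $\varphi\circ\alpha^K_s$ are reachable from a homogeneous state $\varphi$.*

*Proof.* Zero hopping produces $\alpha^V_s$, which is $2\pi$-periodic in $s$. For $J=\pm(T-t)$ and $s>0$, the product $(\alpha_{s/n}^{JK+UV}\alpha^V_{-Us/n})^n$ tends to $\alpha^K_{Js}$. The piecewise constant waveforms involved are $L^1$ limits of modulations. ∎

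The next step concerns long free flights. Let $Z$ be an odd local operator with translates $Z_x$, and put $Z(f)=\sum_xf(x)Z_x$. Distant translates anticommute, so

$$
\|Z(f)\|^2\le\|\{Z(f)^*,Z(f)\}\|\le \mathrm{const}_Z\,\|f\|_2^2. \tag{3}
$$

Let $k$ be the adjacency matrix of the lattice, with symbol $\epsilon(p)=2\sum_j\cos p_j$. Set

$$
f_s=e^{isk}f,\qquad Z^s(f)=\alpha^K_s\big(Z(f_s)\big).
$$

For the fields themselves, $c^s_\sigma(f)=c_\sigma(f)$. If $f$ has finite support, then $\|f_s\|_\infty\to0$ as $s\to\infty$, by the uniform decay of the Bessel functions $J_n(2s)$.

Let $\varphi_G$ be the Gaussian state with the same two-point function as $\varphi$. Relaxation to $\varphi_G$ is a familiar idea [10–12]. An operator form of it is needed here, so a proof is included.

**Lemma 2.** *Let $\varphi$ be homogeneous. As $s\to\infty$:*

*(a) $\varphi(\alpha_s^K(O))\to\varphi_G(O)$ for every local $O$.*

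*(b) If $Z$ is local and lowers $N$ by one, then for every $f\in\ell^2$ one has $Z^s(f)\to Z^{\rm lin}(f)$ weakly in the GNS representation, where*

$$
Z^{\rm lin}=\sum_{y,\sigma}\varphi_G\big(\{Z,c^\dagger_{y\sigma}\}\big)\,c_{y\sigma}.
$$

*Proof.* Use induction on the degree in the fields. Statement (a) is trivial in degree zero. Assume it up to degree $2r$, and let $Z$ have degree at most $2r+1$. By (3), it suffices to take $f$ of finite support and to identify every weak limit point $\psi$ of $Z^s(f)$.

Let $g$ have finite support. The anticommutators of $Z^s(f)$ with $c_\sigma(g)^*$ and with $c_\sigma(g)$ are finite sums over $y$ of operators

$$
\zeta_s=\alpha_s^K\Big(\sum_xh_s(x)O_x\Big),
$$

where, respectively,

- (i) $O=\{Z,c^\dagger_{y\sigma}\}$ and $h_s(x)=f_s(x)\overline{g_s(x+y)}$;
- (ii) $O=\{Z,c_{y\sigma}\}$ and $h_s(x)=f_s(x)g_s(x+y)$.

In both cases $O$ is even, of degree at most $2r$, and $\|h_s\|_1\le\|f\|_2\|g\|_2$.

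The commutator of $\zeta_s$ with a field smeared by a finitely supported $g'$ has norm at most $\mathrm{const}\,\|h_s\|_1\|g'_s\|_\infty$, which tends to zero. Every weak limit point $\zeta$ of $\zeta_s$ is therefore central. In particular, it is determined by $\zeta\Psi$.

Let $P$ be the momentum in the GNS representation. Then

$$
\zeta_s\Psi=\hat h_s(P)\,\alpha^K_s(O)\Psi,\qquad \hat h_s(q)=\sum_xh_s(x)e^{iqx}.
$$

The function $\hat h_s(q)$ is an integral over $p$ with phase $s[\epsilon(p)\mp\epsilon(p+q)]$, the upper sign belonging to (i). The bracket is a nonconstant analytic function of $p$, except at $q=0$ in (i) and at $q=(\pi,\pi,\pi)$ in (ii). At every other $q$, the Riemann–Lebesgue lemma gives $\hat h_s(q)\to0$. By dominated convergence, only the exceptional momentum contributes to $\zeta\Psi$.

In case (i), $\hat h_s(0)$ does not depend on $s$. Ergodicity and the induction hypothesis give

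$$
\zeta=\varphi_G(O)\sum_xf(x)\overline{g(x+y)}.
$$

In case (ii), translations change $\zeta$ by at most a sign, so $\zeta^2$ is a scalar. It carries particle number $-4$ and hence vanishes. A central operator is normal, so $\zeta=0$.

It follows that $\chi=\psi-Z^{\rm lin}(f)$ anticommutes with all fields, and thus with all weak limits of odd operators. In particular $\{\chi,\chi^*\}=0$, so $\chi=0$. This proves (b) up to degree $2r+1$.

For (a) in degree $2r+2$, gauge invariance and normal ordering reduce the claim to $O=c^\dagger_{0\sigma}Z$. The bounded form

$$
(f,g)\mapsto\varphi\circ\alpha_s^K\big(c_\sigma(f)^*Z(g)\big)
$$

is translation invariant. It is therefore unchanged when $f,g$ are replaced by $f_s,g_s$. Hence

$$
\varphi(\alpha^K_s(O))=\varphi\big(c^\dagger_{0\sigma}Z^s(\delta_0)\big)\longrightarrow\varphi(c^\dagger_{0\sigma}Z^{\rm lin})=\varphi_G(O).
$$

The last equality is Wick's theorem. ∎

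A short perturbation placed between a long flight and its reversal thus acts only through its Hartree–Fock part. That part can distinguish the two spins even though the drive does not. Put

$$
w_\sigma=\rho_\sigma(1-\rho_\sigma)+C_\sigma^2,\qquad \Delta(\varphi)=w_\uparrow-w_\downarrow .
$$

**Lemma 3.** *If $\varphi$ is homogeneous and $\Delta(\varphi)\neq0$, then $\varphi\circ\alpha^{K_\sigma}_\theta$ is reachable for both spins and every real $\theta$.*

*Proof.* Since $\alpha^V_\theta(c_{x\sigma})=c_{x\sigma}e^{-i\theta n_{x\bar\sigma}}$,

$$
K':=e^{i\pi V}Ke^{-i\pi V}=\sum_{|x-y|=1,\ \sigma}(1-2n_{x\bar\sigma})(1-2n_{y\bar\sigma})\,c^\dagger_{x\sigma}c_{y\sigma}.
$$

By Lemma 1 we may apply the echo

$$
\mathcal E_{s,\eta}=\alpha^K_s\,\alpha^V_\pi\,\alpha^K_\eta\,\alpha^V_{-\pi}\,\alpha^K_{-s}=\alpha^K_s\,\alpha^{K'}_\eta\,\alpha^K_{-s}.
$$

Its generator in $\eta$ sends $c_\sigma(f)$ to $Z^s(f)$, with $Z=i[K',c_{0\sigma}]$. A second application gives $(i[K',Z])^s(f)$. By (3), both are bounded uniformly in $s$.

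By Wick's theorem, $Z^{\rm lin}$ is generated by the quadratic Hamiltonian whose coefficients are the derivatives of the Gaussian expectation of $K'$ with respect to $\gamma^\sigma_{xy}=\varphi(c^\dagger_{x\sigma}c_{y\sigma})$. That expectation is

$$
\sum_{|x-y|=1,\ \sigma}\gamma^\sigma_{xy}\Big[(1-2\gamma^{\bar\sigma}_{xx})(1-2\gamma^{\bar\sigma}_{yy})-4\gamma^{\bar\sigma}_{xy}\gamma^{\bar\sigma}_{yx}\Big].
$$

The on-site derivatives are chemical potentials, which leave homogeneous states unchanged. The others give

$$
Q_\varphi=a_\uparrow K_\uparrow+a_\downarrow K_\downarrow,\qquad a_\sigma=1-4w_{\bar\sigma}-8C_\uparrow C_\downarrow. \tag{4}
$$

Let $M$ be a product of fields smeared with unit vectors of $\ell^2$. Taylor's formula and Lemma 2(b) give

$$
\varphi(\mathcal E_{s,\eta}M)=\varphi(M)+\eta\,\varphi(i[Q_\varphi,M])+O(\eta^2) \tag{5}
$$

for all sufficiently large $s$. The threshold for $s$ depends on $\varphi$, $M$ and $\eta$. The constant in the error depends only on the degree of $M$.

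Set $\eta=\theta/n$, $\varphi_0=\varphi$ and $\varphi_{j+1}=\varphi_j\circ\mathcal E_{s_j,\eta}$. Each $\varphi_j$ is homogeneous. The operators $M_j=\alpha^{Q_\varphi}_{\theta-j\eta}(M)$ are again products of normalized fields, of the same degree as $M$. Choose the $s_j$ successively so that (5) holds in the state $\varphi_j$ for $M_{j+1}$ and for both operators $c^\dagger_{0\sigma}c_{e\sigma}$.

For the latter operators, the first-order term vanishes by translation invariance. Hence $C_\sigma$ drifts by only $O(1/n)$ in total, while $\rho_\sigma$ is conserved. The coefficients of $Q_{\varphi_j}$ therefore stay within $O(1/n)$ of those of $Q_\varphi$. Equation (5) then gives

$$
\varphi_{j+1}(M_{j+1})=\varphi_j(M_j)+O(n^{-2}).
$$

Summing yields $\varphi_n(M)=\varphi(\alpha_\theta^{Q_\varphi}M)+O(1/n)$. Finitely many $M$ can be treated at once, so $\varphi\circ\alpha^{Q_\varphi}_\theta$ is reachable.

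A further free flight cancels either term of (4). The remaining coefficient is $\pm(a_\uparrow-a_\downarrow)=\pm4\Delta\neq0$. Rescaling $\theta$ completes the proof. ∎

Once the down spins are immobile, they act on the up spins as a static random potential, as in the Falicov–Kimball model [13]. This leads to a one-particle problem.

Let $b=(b_x)\in\{0,1\}^{\mathbb Z^3}$ have the joint law of the $n_{x\downarrow}$ in a homogeneous state. This law is stationary and ergodic. Define

$$
\xi_x=b_x-\mathbb E[\,b_x\mid b_y,\ y\ne x\,],\qquad \nu=\mathbb E\,\xi_0^2=\mathbb E[\xi_0b_0]. \tag{6}
$$

Thus $\nu>0$ says that the occupation of one site is not determined by all the others.

Let $\mathcal M$ be the von Neumann algebra of bounded, translation-covariant random operators $X(b)$ on $\ell^2(\mathbb Z^3)$. It carries the trace per site $\operatorname{tr}X=\mathbb EX_{00}$ and the norm $\|X\|_2=(\operatorname{tr}X^*X)^{1/2}$. It contains $k$ and

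$$
B=\operatorname{diag}(b),\qquad A=1-B,\qquad \Xi=\operatorname{diag}(\xi).
$$

Write $X(s)=e^{isk}Xe^{-isk}$.

**Lemma 4.** *For $X,Y\in\mathcal M$,*

$$
\lim_{s\to\infty}\operatorname{tr}\big[XB(s)\,Y\,\Xi(s)\big]=\nu\,\operatorname{tr}X\,\operatorname{tr}Y. \tag{7}
$$

*Proof.* Both sides are bounded by $\|X\|_2\|Y\|_2$. By density we may assume that each of $X,Y$ has a single nonzero diagonal, whose entries depend on finitely many nearby $b_x$. The trace equals

$$
\mathbb E\Big[\xi_0\sum_zX(-s)_{0z}\,b_z\,Y(-s)_{z0}\Big].
$$

Set $b_0=0$ inside $X$ and $Y$. This alters only matrix entries in a fixed box around the origin. Since $\|e^{isk}\delta_0\|_\infty\to0$, the row $X(-s)_{0\,\cdot}$ and the column $Y(-s)_{\cdot\,0}$ change by $o(1)$ in $\ell^2$, uniformly in $b$.

After this change, the terms with $z\ne0$ do not depend on $b_0$. Their product with $\xi_0$ has mean zero. What remains is

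$$
\mathbb E\big[\xi_0b_0\,X(-s)_{00}\,Y(-s)_{00}\big]+o(1).
$$

The variable $X(-s)_{00}$ is a sum of translates of one function of $b$, with weights $h_s$ of type (i) in Lemma 2. The spectral theorem and ergodicity give $X(-s)_{00}\to\operatorname{tr}X$ in mean square. The same holds for $Y$, and (7) follows. ∎

The next argument borrows polynomial pulse synthesis from ensemble control [14] and the Peirce decomposition from the theory of operator triples [15].

**Lemma 5.** *Let $\nu>0$ and $\varepsilon>0$. There is a finite product $v$ of factors $e^{isk}$ and $e^{i\theta B}$ with*

$$
\operatorname{tr}|v^*Bv-A|\le|1-2\rho_\downarrow|+\varepsilon. \tag{8}
$$

*Proof.* Let $\mathcal U$ be the $\|\cdot\|_2$-closure of these products in the unitary group of $\mathcal M$. Let $\mathcal L$ consist of the self-adjoint $h\in\mathcal M$ with $e^{ish}\in\mathcal U$ for all $s$. By the product formulas, $\mathcal L$ is a real Lie algebra under $i[\cdot,\cdot]$. It is closed under bounded $\|\cdot\|_2$-limits and contains every $B(s)$. Put

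$$
\mathcal X=\{X\in B\mathcal MA:\ X+X^*\in\mathcal L\}.
$$

Since $[B,[B,h]]=BhA+AhB$, one has $B\mathcal LA=\mathcal X$. Since $i[B,X+X^*]=iX-iX^*$, the space $\mathcal X$ is complex linear. For $X,Y\in\mathcal X$,

$$
i[X+X^*,\,iX-iX^*]=2(XX^*-X^*X),
$$

$$
B\,[XX^*-X^*X,\,Y+Y^*]\,A=XX^*Y+YX^*X.
$$

Consequently,

$$
XX^*Y+YX^*X\in\mathcal X. \tag{9}
$$

Iteration gives $X(X^*X)^j\in\mathcal X$ for every $j$. Polynomial approximation gives $X(X^*X+1/n)^{-1/2}\in\mathcal X$. Letting $n\to\infty$ shows that $\mathcal X$ contains the partial isometry in the polar decomposition of each of its elements.

Order the partial isometries in $\mathcal X$ by extension. Chains converge in $\|\cdot\|_2$, so Zorn's lemma gives a maximal element $W$. Set

$$
A'=A-W^*W,\qquad B'=B-WW^*.
$$

By (9), the map $L(Y)=WW^*Y+YW^*W$ preserves $\mathcal X$. Hence

$$
B'YA'=(1-L)(1-L/2)Y\in\mathcal X\qquad\text{for all }Y\in\mathcal X.
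$$

If this operator were nonzero, adding its polar part would extend $W$. Therefore $B'B(s)A'=0$ for every $s$. Lemma 4 now gives $\operatorname{tr}A'\operatorname{tr}B'=0$. Also $\operatorname{tr}B'-\operatorname{tr}A'=2\rho_\downarrow-1$.

The unitary $u=\exp[i\pi(W+W^*)/2]$ belongs to $\mathcal U$. It exchanges the ranges of $W^*W$ and $WW^*$, and fixes those of $A'$ and $B'$. Thus $u^*Bu-A=B'-A'$, whose trace norm is $|1-2\rho_\downarrow|$. A finite product $v$ with $\|v-u\|_2\le\varepsilon/2$ satisfies (8). ∎

## 3 Results and Discussion

Call a homogeneous state *asymmetric* if

$$
\rho_\uparrow(1-\rho_\uparrow)\ne\rho_\downarrow(1-\rho_\downarrow)\quad\text{or}\quad C_\uparrow^2\neq C_\downarrow^2. \tag{10}
$$

The first alternative holds whenever the polarization and the doping are both nonzero, however small.

The first result concerns trapping. Spin-dependent tunnelling is normally obtained with a spin-dependent drive [16,17]. Here it arises from the interaction.

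**Theorem 1 (trapping of one species).** *Let $\varphi$ be homogeneous and asymmetric. For every finite product $\beta$ of flows of $K_\uparrow$, $K_\downarrow$ and $V$, the state $\varphi\circ\beta$ is reachable. In particular, the modulation can reproduce an evolution in which one species is immobile while the other moves.*

*Proof.* Let $\beta_\lambda$ be $\beta$ with all flow times multiplied by $\lambda$. Local expectations at every stage of $\beta_\lambda$ are analytic in $\lambda$. Indeed, on polynomials of bounded degree with summable coefficients, each hopping flow is entire and preserves the degree. Each flow of $V$ is entire and at most triples the degree.

Suppose first that $\Delta(\varphi)\ne0$. At each stage, $\Delta$ is an analytic function of $\lambda$ that is nonzero at $\lambda=0$. Outside a discrete set of $\lambda$, Lemmas 1 and 3 therefore apply at every stage. So $\varphi\circ\beta_\lambda$ is reachable, and we let $\lambda\to1$.

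Now suppose that $\Delta(\varphi)=0$. Then (10) gives $C_\uparrow^2\neq C_\downarrow^2$, and $w_\uparrow=w_\downarrow=w>0$. By Wick's theorem, applying $\alpha^V_\theta$ to $\varphi_G$ multiplies both $C_\sigma$ by

$$
r=1-2(1-\cos\theta)w.
$$

The new value of $\Delta$ is $(r^2-1)(C_\uparrow^2-C_\downarrow^2)$, which is nonzero for small $\theta\ne0$. By Lemma 2(a), $\Delta(\varphi\circ\alpha^K_s\circ\alpha^V_\theta)\ne0$ for some finite $s$.

Scale $s$ and $\theta$ to zero. Analyticity gives reachable homogeneous states $\varphi_n\to\varphi$ with $\Delta(\varphi_n)\ne0$. Each $\varphi_n\circ\beta$ is reachable by the first case, and so is the limit. ∎

The main result follows by combining this trapping with Lemma 5.

**Theorem 2 (exchange of the Hubbard band populations).** *Let $U>0$ and $T>t\ge0$. Let the initial state be homogeneous and asymmetric, with $\nu>0$. For every $\varepsilon>0$ there is a modulation such that*

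$$
\big|\,d(\tau_f)-\big(\rho_\uparrow-d(0)\big)\big|\le|1-2\rho_\downarrow|+\varepsilon. \tag{11}
$$

*For $\rho_\downarrow=1/2$, the populations $F_-$ and $F_+$ are exchanged to any accuracy.*

*Proof.* Take $v$ from Lemma 5. The flows of $K_\uparrow$ and $V$ fix every $n_{x\downarrow}$. They act on the up-spin fields by $e^{-isk}$ and $e^{-isB}$, respectively. Hence a finite product $\beta$ of these flows satisfies

$$
\beta(c_{x\uparrow})=\sum_yv_{xy}(n_\downarrow)\,c_{y\uparrow}.
$$

The entries of $v$ are continuous in $b$ and decay faster than exponentially in $|x-y|$, uniformly in $b$. For operators with these properties, define

$$
\Gamma(X)=\sum_y\varphi\big(X_{0y}(n_\downarrow)\,c^\dagger_{0\uparrow}c_{y\uparrow}\big).
$$

By translation invariance, the double occupancy in $\varphi\circ\beta$ is $\Gamma(v^*Bv)$. Also $\Gamma(A)=\rho_\uparrow-d(0)$.

Let $X=v^*Bv-A$. The inequalities $\pm X\le|X|$ and the Pauli principle give, for every finite box $\Lambda$,

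$$
\pm\sum_{x,y\in\Lambda}X_{xy}(n_\downarrow)\,c^\dagger_{x\uparrow}c_{y\uparrow}\le\sum_{x\in\Lambda}|X|_{xx}(n_\downarrow).
$$

Take expectations, divide by $|\Lambda|$ and let the box grow. This yields $|\Gamma(X)|\le\operatorname{tr}|X|$. Equation (8) and Theorem 1, each used with accuracy $\varepsilon/2$, prove (11). ∎

The modulation is constructed on the infinite lattice. By the Lieb–Robinson bound, the same waveform works on all sufficiently large finite lattices whose initial states converge locally to $\varphi$. Its duration is therefore independent of the system size.

The simplest example is the paramagnetic Mott insulator with a few vacancies. Let each site independently hold a down spin with probability $1/2$, an up spin with probability $1/2-\delta$, and no atom with probability $\delta>0$. This state is asymmetric and has $\nu=1/4$. Theorem 2 gives

$$
d(0)=0,\qquad d(\tau_f)\ge\tfrac12-\delta-\varepsilon. \tag{12}
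$$

Up to $\varepsilon$, every minority atom ends in a doublon.

The theorem is also sharp at nonzero temperature. Consider a Gibbs state at zero hopping with $\rho_\downarrow=1/2\ne\rho_\uparrow$. It is a product state with site probabilities

$$
d,\qquad \rho_\uparrow-d,\qquad \tfrac12-d,\qquad \tfrac12-\rho_\uparrow+d.
$$

Their entropy $S(d)$ is strictly concave and symmetric under $d\mapsto\rho_\uparrow-d$. On a finite torus, conservation and subadditivity of entropy give $S(d(\tau))\ge S(d(0))$ for every modulation. This inequality passes to the infinite lattice. Repulsion implies $d(0)<\rho_\uparrow/2$, so together with (11),

$$
\sup_{\text{modulations}}d(\tau_f)=\rho_\uparrow-d(0). \tag{13}
$$

The condition $\nu>0$ holds in every thermal (KMS) state at positive temperature, for any $t$ and $U$. The GNS vector of such a state is separating [18]. If $\nu$ vanished, $n_{0\downarrow}$ would therefore equal a function of the other occupations as an operator. It would then commute with $c_{0\downarrow}$, which is false.

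Ground states are covered after an arbitrarily small loss of atoms. Take any homogeneous state with $\rho_\uparrow=\rho_\downarrow=1/2$ and double occupancy $d_0$. Before the modulation, remove each down-spin atom independently with probability $\delta\in(0,1)$. This on-site operation preserves homogeneity and gives $\rho_\downarrow=(1-\delta)/2$, so (10) holds. The independent removal at the origin alone ensures $\nu\ge\delta(1-\delta)/2$. Theorem 2 yields

$$
d(\tau_f)\ge\tfrac12-d_0-\delta-\varepsilon. \tag{14}
$$

No further assumption on the spin correlations is needed.

It remains to see what happens after the drive ends. Energy conservation is known to stabilize negative-temperature states in isolated lattices [19,5]. The following estimate makes this quantitative without assuming thermalization. Let $m=\rho_\uparrow+\rho_\downarrow-2d$ be the density of singly occupied sites.

**Theorem 3 (permanent trapping).** *For every translation-invariant state and all $\tau\ge\tau_f$,*

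$$
\Big|\arcsin\sqrt{m(\tau)}-\arcsin\sqrt{m(\tau_f)}\Big|\le\arctan\frac{4\sqrt6\,t}{U}. \tag{15}
$$

*Proof.* Let $\kappa$ be the expectation of $K$ per site. The operator

$$
Y=\sum_\sigma\sum_{|y|=1}\big(c^\dagger_{0\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{0\sigma}\big)
$$

has norm $2\sqrt6$ and expectation $2\kappa$. It changes the occupation of the origin by one. It is therefore off-diagonal with respect to the projection onto single occupancy of that site. The Cauchy–Schwarz inequality gives

$$
|\kappa|\le2\sqrt6\,\sqrt{m(1-m)}. \tag{16}
$$

The particle density and the energy density $Ud-t\kappa$ are conserved. Writing $m=\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$, we obtain

$$
\tfrac U2\,|\sin^2\vartheta-\sin^2\vartheta_f|\le\sqrt6\,t\,(\sin2\vartheta+\sin2\vartheta_f).
$$

If $\sin(\vartheta+\vartheta_f)=0$, the two angles agree. Otherwise, division by this factor gives

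$$
U\,|\sin(\vartheta-\vartheta_f)|\le4\sqrt6\,t\,\cos(\vartheta-\vartheta_f),
$$

which is (15). ∎

For the Mott state in (12), it follows that

$$
\inf_{\tau\ge\tau_f}d(\tau)\ge\frac12\,\frac{U^2}{U^2+96t^2}-o(1)\qquad(\delta,\varepsilon\to0). \tag{17}
$$

At the coupling of [1], $U=4D=24t$, a fraction of at least $6/7-o(1)$ of the atoms is paired at every later time.

At the same coupling, consider a homogeneous half-filled ground state with equal spin populations. Its energy density is at most zero, the value in a classical Néel state. Equation (16) then implies $d_0\le1/14$. Equation (14) gives $d(\tau_f)\ge3/7-o(1)$, and (15) gives $d(\tau)\ge25/98-o(1)$ at all later times. Since $25/98>1/4$, this inversion is also permanent.

These results have definite limits. The modulation is a shaped pulse that depends on the initial state and reverses the sign of the hopping. Nothing is claimed for the monochromatic drive of [1]. The duration is finite, but no bound on it in terms of $\delta$ and $\varepsilon$ is obtained. Finally, an exactly spin-symmetric state is not covered without the small initial loss. Some asymmetry is necessary for Theorem 1, because (1) commutes with spin exchange. Whether it is necessary for complete inversion remains open.

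## 4 Summary and Conclusion

A uniform modulation of the hopping can exchange the Hubbard band populations of a closed three-dimensional Fermi gas, at any repulsion and in the thermodynamic limit. Free-flight echoes turn an arbitrarily small spin asymmetry into the trapping of one species. The other species is then transferred onto the sites occupied by the trapped atoms.

A slightly doped Mott insulator can thus be inverted almost completely. For thermal states of a deep lattice, the attainable inversion meets the entropy bound. At strong coupling, energy conservation keeps the population inverted for all later times.

## References

1. R. Frank, arXiv:1306.3720 (2013).
2. N. Tsuji, T. Oka, P. Werner, H. Aoki, Phys. Rev. Lett. **106**, 236401 (2011).
3. A. Herrmann, Y. Murakami, M. Eckstein, P. Werner, arXiv:1711.07241.
4. F. Peronaci, O. Parcollet, M. Schiró, arXiv:1904.00857.
5. P. Werner, J. Li, D. Golež, M. Eckstein, arXiv:1908.08515.
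6. H.-Y. Hu et al., arXiv:2508.19075.
7. G. Calliari et al., arXiv:2604.13160.
8. D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, arXiv:1509.05386.
9. B. Nachtergaele, R. Sims, A. Young, arXiv:1705.08553.
10. O. E. Lanford, D. W. Robinson, Commun. Math. Phys. **24**, 193 (1972).
11. M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin, J. Eisert, arXiv:1601.00671.
12. C. Murthy, M. Srednicki, arXiv:1809.03681.
13. L. M. Falicov, J. C. Kimball, Phys. Rev. Lett. **22**, 997 (1969).
14. J.-S. Li, N. Khaneja, Phys. Rev. A **73**, 030302 (2006).
15. L. A. Harris, in Lecture Notes in Mathematics **364**, 13 (Springer, 1974).
16. A. Bermudez, D. Porras, arXiv:1504.00128.
17. G. Jotzu et al., Phys. Rev. Lett. **115**, 073002 (2015).
18. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Sect. 5.3.1 (Springer, 1997).
19. A. Rapp, S. Mandt, A. Rosch, arXiv:1008.0468.
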